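\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}[1]{{\overline{#1}}}
\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Sharp convergence to Bohmian mechanics in a phase-coupled pilot-wave system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Bohmian mechanics, a wave guides a particle and feels nothing in return. Darrow has argued that this one-way law is the non-relativistic limit of a two-way system, in which one spinless point particle is coupled to the phase of a Klein--Gordon field by a sawtooth function. That argument assumes that the solution remains slowly varying, and we show that the wavepacket on which it rests is linearly unstable at the Compton rate. We keep the point source, let the particle read the field at a small radius $r>0$, and prove convergence with no assumption on the coupled solution. Convergence holds for every coupling with a positive damping exponent, including the sign-changing coupling for which it was conjectured, and fails when the exponent is negative. The result covers any number of particles, spin, magnetic fields, Coulomb interactions and boundaries. In free space, $r$ may be a fixed multiple of the Compton wavelength, and the trajectory error is $O(1/c)$. Finally, we compute the leading deviation from the Bohmian trajectory, which shows that this rate is optimal.
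\end{abstract}

\section{Introduction}
De Broglie's \emph{double-solution} programme pictured a quantum particle as a moving singularity of a physical wave, which it both generates and follows~\cite{deBroglie}. The pilot-wave theory that Bohm completed in 1952 keeps only the second half of this picture~\cite{Bohm}. In units with $\hbar=m=1$, its wavefunction evolves autonomously,
\begin{equation}\label{eq:schr}
i\partial_t\psi^B=H\psi^B,\qquad H=\tfrac12(-i\nabla-A)^2+V,
\end{equation}
and its configuration follows the velocity field
\begin{equation}\label{eq:bohm}
\dot q^B=v(q^B,t),\qquad v=\frac{\op{Im}(\psi^{B\dagger}\nabla\psi^B)}{|\psi^B|^2}-A .
\end{equation}

Interest in two-way coupling was renewed by the walking droplets of Couder and Fort~\cite{CouderFort,BushOza}. Motivated by these, Darrow and Bush built a family of field theories in which a relativistic point particle exchanges energy with a Klein--Gordon wave~\cite{DarrowBush}. Darrow then argued that one member of the family, with a sawtooth coupling to the wave's phase, reduces to single-particle Bohmian mechanics as $c\to\infty$~\cite{Darrow}. He identified two mechanisms: the velocity is damped onto \eqref{eq:bohm} over a Compton period, and the particle's own field is close to a Coulomb wavepacket that exerts no force. He also conjectured convergence for a coupling that changes sign.

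To our knowledge, that argument is the strongest available for this system, and it leaves three things open. It takes the bound $|\dot\psi|\ll\omega_c|\psi|$, where $\omega_c$ is the Compton frequency, as a hypothesis on a solution that is not constructed. It estimates the error in the self-field, at order $1/c$, but not the gradient of that error, which is what steers the particle. It gives no rate for the trajectory. The first point is a real obstruction. We show in Section~\ref{sec:model} that the Coulomb wavepacket has a linear mode that grows at a rate proportional to $\omega_c$.

In the present work, we evaluate the limit that defines the field ``at'' the particle at a small radius $r>0$. We then prove the following.
\begin{enumerate}
\item The coupled system has a unique solution, and it converges to Bohmian mechanics, whenever a number $\Lambda$ determined by the coupling is positive. For $\Lambda<0$, a particle with enough initial momentum runs away. Both statements hold in any domain and dimension, with spin and magnetic fields. The field converges at rate $1/c$, and the trajectory at a rate that can be brought arbitrarily close to $1/c$ (Theorem~\ref{thm:general}).
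\item In free space, for sawtooth couplings, $r$ may be as small as a fixed multiple of the Compton wavelength, and the trajectory converges at rate $1/c$ (Theorem~\ref{thm:compton}). The instability appears at a smaller multiple of the same length.
\item The $1/c$ term of the trajectory is driven by an explicit memory integral, and it is generically nonzero (Theorem~\ref{thm:correction}).
\end{enumerate}

Several other routes to back-reaction have been explored. Sutherland~\cite{Sutherland} and Holland~\cite{Holland} give Lagrangian theories built to contain the Bohmian motion exactly. Jamet and Drezet attach a singular wave to a trajectory that is taken to be Bohmian~\cite{JametDrezet}, and Mikki studies the Schr\"odinger equation with an externally prescribed source~\cite{Mikki}. The idea that velocities might relax onto \eqref{eq:bohm} goes back to Bohm~\cite{Bohm}; see~\cite{GoldsteinStruyve} for what happens without relaxation. These works do not concern the singular limit studied here.

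Our methods also have precedents. Curing runaways with a finite radius, and then eliminating the field in favour of a memory equation, is standard for classical charges~\cite{Spohn}. The velocity estimate is a singular perturbation argument of Tikhonov type~\cite{Tikhonov}. Half-order memory kernels are familiar from point interactions, both moving and nonlinear~\cite{DFT,CFNT}, and Kopylova has treated a fixed nonlinear point interaction for the Klein--Gordon equation~\cite{Kopylova}.

\section{Phase-coupled pilot-waves}\label{sec:model}
Write $\eps=1/c$, so that the (reduced) Compton wavelength is $\eps$ and $\omega_c=c^2$. For a particle at $q$ with velocity $u$ and Lorentz factor $\gamma$, the equations of~\cite{Darrow} are
\begin{equation}\label{eq:original}
(\partial^\mu\partial_\mu+c^2)\phi=\frac{i\sigma'(\theta)}{2c\gamma\,\ovl\phi^*}\,\delta^3(x-q),
\qquad
d_t\big(\gamma\sigma(\theta)u\big)=-\gamma^{-1}c^2\nabla\sigma(\theta).
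\end{equation}
Here $\theta=\arg\ovl\phi$, and $\ovl\phi=\lim_{\varrho\to0}\partial_\varrho(\varrho M_\varrho\phi)$ is the \emph{continuous component} of $\phi$, where $M_\varrho$ denotes the mean over a sphere of radius $\varrho$.

\begin{definition}
A \emph{coupling} is a real, $2\pi$-periodic, piecewise $C^2$ function $\sigma$ that is bounded away from zero. We write $\sigma'$ for its derivative between break points, set $\kappa=-\sigma'/\sigma$, and define its \emph{damping exponent} by
\[\Lambda=\int_0^{2\pi}\kappa(\theta)\,d\theta .\]
\end{definition}

At a jump of $\sigma$, no impulse acts on the field and the velocity is continuous. This is the convention under which the sawtooth equations and their damping are derived in~\cite{Darrow}. The sawtooth used there is $\sigma=a+b\theta$ on $(0,2\pi]$, with $ab<0$ and $|a|>2\pi|b|$. It has $\Lambda=\log\big(|a|/(|a|-2\pi|b|)\big)>0$.

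\paragraph*{Finite resolution.}
Fix a real window $\alpha\in C_c^\infty(0,1)$ with $\int\alpha=1$. We define the continuous component at resolution $r$ by
\begin{equation}\label{eq:bar}
\ovl\phi=\int_0^1\alpha(s)\,\partial_\varrho(\varrho M_\varrho\phi)\big|_{\varrho=rs}\,ds=\chi_r*\phi,
\qquad \chi(x)=-\frac{\alpha'(|x|)}{4\pi|x|},
\end{equation}
where $\chi_r=r^{-3}\chi(\cdot/r)$. The second equality is an integration by parts in $s$. The original definition is the case $r=0$. For every $r$, the operation \eqref{eq:bar} preserves constants and ignores a Coulomb singularity at its centre, because
\begin{equation}\label{eq:coulomb}
\int\chi\,dx=1,\qquad \int\frac{\chi(x)}{|x|}\,dx=0 .
\end{equation}

\paragraph*{The general system.}
Let $\Omega\subset\R^d$ be open. Let $A$ be a smooth real vector field on $\Omega$, and $V$ a smooth Hermitian $n\times n$ matrix field. Let $H\ge0$ be any self-adjoint extension to $L^2(\Omega;\mathbb{C}^n)$ of the operator in \eqref{eq:schr}, initially defined on $C_c^\infty(\Omega)$. Adding a constant to $V$ brings any semibounded Hamiltonian to this form. For $N$ particles we take $d=3N$ and mass-weighted coordinates, and we remove any Coulomb singularities from $\Omega$.

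In this setting we put $\ovl\psi=\chi_r*\psi$, with $\chi_r=r^{-d}\chi(\cdot/r)$, for any real, radial $\chi\in C_c^\infty$ supported in the unit ball with $\int\chi=1$. We say that $\chi$ has \emph{order} $J$ if its moments of degree $1,\dots,J-1$ vanish. We may always take $J\ge2$. Kernels of every order exist, also of the form \eqref{eq:bar}.

We study the system
\begin{gather}
\eps^2\partial_t^2\psi-2i\partial_t\psi+2H\psi=f\,\delta_q,
\qquad f=\frac{i\eps\sigma'(\theta)}{2\gamma}\,\frac{\Psi}{|\Psi|^2},\label{eq:field}\\
\dot q=u=\frac p\gamma,\qquad
\dot p=\kappa(\theta)\Big(\dot\theta\,p+\frac{c^2G}{\gamma}\Big),\qquad
\dot\theta=-c^2+E+u\cdot G,\label{eq:particle}
\end{gather}
where $\gamma=(1+\eps^2|p|^2)^{1/2}$ and, with all fields evaluated at $(q(t),t)$,
\[\Psi=\ovl\psi,\qquad G=\frac{\op{Im}(\Psi^\dagger\nabla\ovl\psi)}{|\Psi|^2}-A,\qquad E=\frac{\op{Im}(\Psi^\dagger\partial_t\ovl\psi)}{|\Psi|^2}.\]
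For $d=3$, $n=1$, $A=V=0$ and $\theta(0)=\arg\Psi(0)$, these are exactly the equations \eqref{eq:original} for $\phi=\psi e^{-ic^2t}$. A potential enters through the mass term $c^2+2V$, where~\cite{Darrow} uses $c^2+2V+\eps^2V^2$. We call the case $\Omega=\R^3$, $n=1$, $A=V=0$, with $\chi$ as in \eqref{eq:bar}, \emph{free space}.

\paragraph*{Instability below the Compton scale.}
In free space, with $\sigma'\equiv b\neq0$ and any complex constant $\Psi_0\ne0$, \eqref{eq:coulomb} shows that
\begin{equation}\label{eq:static}
q=p=0,\qquad \psi=\Psi_0+\frac{ib\eps}{8\pi\Psi_0^*|x|}
\end{equation}
is an exact solution. This is the wavepacket about which~\cite{Darrow} expands.

\begin{proposition*}
Suppose $0\le r\le|b|\eps/(32\pi\|\alpha\|_{L^1}|\Psi_0|^2)$. Then the linearisation about \eqref{eq:static} has a square-integrable solution that grows as $e^{\lambda t}$, with $\lambda\ge\lambda_0c^2$. The constant $\lambda_0>0$ is independent of $c$ and $r$.
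\end{proposition*}

\begin{proof}
For radial fields $G=0$, so the particle stays at rest. A radial perturbation $\zeta$ of $\psi$ obeys
\[(\eps^2\partial_t^2-2i\partial_t-\nabla^2)\zeta=-\frac{ib\eps}{2\Psi_0^{*2}}\,\ovl\zeta(0,t)^*\,\delta_0 .\]
Take $\zeta=\zeta_0e^{\lambda t-k|x|}/4\pi|x|$, with $\lambda>0$, $k^2=\eps^2\lambda^2-2i\lambda$ and $\op{Re}k>0$. The left side is $\zeta_0e^{\lambda t}\delta_0$. Also $\ovl\zeta(0,t)=-\zeta_0e^{\lambda t}N(k)/4\pi$, where $N(k)=k\int\alpha(s)e^{-krs}ds$. The equation therefore becomes
\[\zeta_0=\frac{ib\eps N(k)^*}{8\pi\Psi_0^{*2}}\,\zeta_0^* .\]
It has a nonzero solution exactly when $|N(k)|=k_*:=8\pi|\Psi_0|^2/(|b|\eps)$.

We have $|N(k)|\le\|\alpha\|_{L^1}|k|$ and $|N(k)-k|\le\|\alpha\|_{L^1}r|k|^2$. Hence $N\to0$ as $\lambda\to0$, while $|N|\ge k_*$ when $|k|=2k_*$. By continuity there is a root, and it satisfies $|k|\ge k_*/\|\alpha\|_{L^1}$. Since $|\eps k|^4=(\eps^2\lambda)^4+4(\eps^2\lambda)^2$, this bounds $\eps^2\lambda$ from below.
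\end{proof}

The proposition does not contradict the conditional statement in~\cite{Darrow}. It shows that the hypothesis of slow variation is not linearly stable at $r=0$, and this is our reason for taking $r>0$.

\section{Reduction to Bohmian Mechanics in General Domains}\label{sec:general}
For $k\ge0$, let $\cH^k$ be the domain of $(1+H)^{k/2}$, with its natural norm $\|\cdot\|_k$, and let $\cH^{-k}$ be its dual. Let $\ell$ be the least even integer greater than $d/2$, and put $L=\ell+d/2+1$.

We fix initial data $\psi(0)=\psi_0$ and $\partial_t\psi(0)=\psi_1$ in $\bigcap_k\cH^k$, together with $q_0$, $p_0$ and $\theta_0$. Neither $\psi_1$ nor $p_0$ needs to take its Bohmian value. Let $(\psi^B,q^B)$ solve \eqref{eq:schr}--\eqref{eq:bohm} from $(\psi_0,q_0)$. Let $[0,T]$ be any interval on which $q^B$ exists, meaning that it stays in $\Omega$ and meets no zero of $\psi^B$. Choose $\rho>0$ so that the \emph{tube} $\{|x-q^B(t)|\le\rho,\ 0\le t\le T\}$ has the same two properties. Finally, fix a compact set $Z\subset\Omega$ that contains every time slice of the tube.

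Constants may depend on these choices and on $H$, $\sigma$ and $\chi$. They never depend on $\eps$, $r$ or $\theta_0$.

\begin{theorem}\label{thm:general}
Let $\chi$ have order $J$. Set $\cE=r^J+\eps r^{-L}$ and $\mu=\Lambda c^2/4\pi$. The following hold when $\cE$ is sufficiently small.
\begin{enumerate}
\item[(a)] If $\Lambda>0$, then \eqref{eq:field}--\eqref{eq:particle} has a unique solution on $[0,T]$. Throughout this interval,
\begin{gather*}
|q-q^B|+\|\ovl\psi-\psi^B\|_{C^1(Z)}\le C\cE,\qquad |u-\dot q^B|\le C(e^{-\mu t}+\cE),\\
\|\psi-\psi^B\|_{-\ell}\le C\eps .
\end{gather*}
\item[(b)] If $\Lambda<0$, there is a constant $P_0$ with the following property. Whenever $|p_0|\ge P_0$, the distance $|q-q^B|$ reaches $\rho$ within a time $C\eps$.
\item[(c)] If $\Lambda>0$ and $\sigma'\equiv b$, then
\[\langle\psi^B(t),\psi(t)-\psi^B(t)\rangle=-\frac{bt}{4c}+O(\eps\cE).\]
In particular, the last rate in (a) cannot be improved.
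\end{enumerate}
\end{theorem}

\begin{remark*}
The choice $r=\eps^{1/(J+L)}$ gives $\cE=2c^{-J/(J+L)}$. The exponent approaches $1$ as the order of $\chi$ increases.
\end{remark*}

We first separate the incoming wave from the self-field. We then bound the trajectory error in terms of the self-field, and finally bound the self-field.

\paragraph*{Splitting the field.}
Put $\nu=(1+2\eps^2H)^{1/2}$ and $h=c^2(\nu-1)$. The propagator of \eqref{eq:field} is
\begin{equation}\label{eq:g}
g(t)=e^{ic^2t}\,\frac{\sin(c^2\nu t)}{\nu}=\frac{i}{2\nu}\Big(e^{-ith}-e^{2ic^2t}e^{ith}\Big).
\end{equation}
It solves the homogeneous equation with $g(0)=0$ and $\eps^2g'(0)=1$. On every $\cH^k$ we have $\|g\|\le1$ and $\|\eps^2g'\|\le2$. We write $\psi=\psi_{\rm in}+\psi_{\rm s}$, where $\psi_{\rm in}$ is the homogeneous solution with data $(\psi_0,\psi_1)$ and
\begin{equation}\label{eq:self}
\psi_{\rm s}(t)=\int_0^tg(t-s)\,f(s)\,\delta_{q(s)}\,ds .
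\end{equation}

For even $k\ge0$, interior elliptic regularity embeds $\cH^k$ in the Sobolev space $H^k_{\rm loc}(\Omega)$. Thus $\psi^B$ is smooth, and $\delta_x$ is bounded in $\cH^{-\ell}$ for $x\in Z$. Duhamel's formula gives
\[\psi_{\rm in}(t)-\psi^B(t)=\eps^2g(t)(\psi_1+iH\psi_0)+\eps^2\int_0^tg(t-s)H^2\psi^B(s)\,ds .\]
In every $\cH^k$, this difference is $O(\eps^2)$ and its time derivative is $O(1)$. Taylor's theorem and the vanishing moments of $\chi$ then give
\begin{equation}\label{eq:in}
\|\ovl\psi_{\rm in}-\psi^B\|_{C^1(Z)}+\eps^2\|\partial_t\ovl\psi_{\rm in}\|_{C^0(Z)}\le C\eta,\qquad\eta:=\eps^2+r^J .
\end{equation}

We measure the self-field at the particle by
\[S(t)=\big(|\ovl\psi_{\rm s}|+|\nabla\ovl\psi_{\rm s}|+\eps^2|\partial_t\ovl\psi_{\rm s}|\big)(q(t),t).\]
Call a solution \emph{controlled} as long as $|q-q^B|<\rho$ and $S<s_0$, where $s_0$ is a small constant. Let $\omega=-\eps^2\dot\theta=1-\eps^2(E+u\cdot G)$. If $s_0$ and $\eta$ are small, then \eqref{eq:in} and $|u|<c$ show that a controlled solution satisfies
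\begin{equation}\label{eq:controlled}
|\Psi|\ge C^{-1},\qquad|G|\le C,\qquad|f|\le C\eps,\qquad\tfrac12\le\omega\le2 .
\end{equation}
These constants do not depend on $p_0$.

\paragraph*{Existence.}
Fix $\eps$ and $r$. The kernel $\ovl{g(\tau)\delta_y}(x)$ is smooth in $(\tau,x,y)$, because $\chi_r(x-\cdot)$ lies in every $\cH^k$. Substituting \eqref{eq:self} therefore turns \eqref{eq:field}--\eqref{eq:particle} into a Volterra system for $X=(q,p,\theta)$ and $f$.

On one piece of $\sigma$, extended smoothly past its ends, both $\dot X(t)$ and $f(t)$ are locally Lipschitz functions of $X(t)$ and of integrals of $f$ against smooth kernels. On an interval of small length $t_0$, the Picard map is then a contraction in the norm $\|X\|_\infty+\sqrt{t_0}\,\|f\|_\infty$, with constant $O(\sqrt{t_0})$.

By \eqref{eq:controlled}, $\theta$ decreases strictly and at a bounded rate. It meets finitely many break points, and at each we restart on the next piece. Moreover, $\dot p$ grows at most linearly in $p$. Since $S$ is continuous and $S(0)=0$, a unique solution exists until time $T$ or until it ceases to be controlled. All estimates below are made on this interval.

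\paragraph*{Trajectory equation.}
The momentum equation can be written exactly as
\begin{equation}\label{eq:relax}
\dot p=\kappa(\theta)\dot\theta\,(p-W),\qquad W=\frac{G}{\gamma\omega},
\end{equation}
and $|W|\le C$ by \eqref{eq:controlled}. Since $\kappa$ is periodic, the integrating factor satisfies
\begin{equation}\label{eq:Phi}
\Phi(t,s):=\exp\int_{\theta(s)}^{\theta(t)}\kappa=\exp\Big(-\frac{\Lambda}{2\pi}\big(\theta(s)-\theta(t)\big)+O(1)\Big).
\end{equation}
Only the mean of $\kappa$ matters here, so $\kappa$ is free to change sign.

Suppose $\Lambda>0$. As $\theta(s)-\theta(t)\ge c^2(t-s)/2$ for $s\le t$, we obtain
\begin{equation}\label{eq:decay}
\Phi(t,s)\le Ce^{-\mu(t-s)},\qquad|\partial_s\Phi(t,s)|\le C\mu e^{-\mu(t-s)} .
\end{equation}
Define $(\mathcal F\varphi)(t)=\int_0^t\partial_s\Phi(t,s)\,\varphi(s)\,ds$. Then $p=\Phi(t,0)p_0+\mathcal FW$, so $|p|\le C$. It follows that $\gamma-1$ and $p-u$ are $O(\eps^2)$, and that $v_t:=v(q(t),t)$ has a bounded derivative.

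Let $e=W-v_t$. By \eqref{eq:in}, $G=v_t+O(S+\eta)$ and $\omega=1+O(S+\eta)$, so $|e|\le C(S+\eta)$. Applying the integrating factor to $p-v_t$ gives
\begin{equation}\label{eq:voc}
p(t)-v_t=\Phi(t,0)(p_0-v_0)+(\mathcal Fe)(t)-\int_0^t\Phi(t,s)\,\dot v_s\,ds .
\end{equation}
The velocity error $w=u-v_t$ therefore obeys
\begin{equation}\label{eq:w}
|w(t)|\le C\Big(e^{-\mu t}+\eta+\mu\int_0^te^{-\mu(t-s)}S(s)\,ds\Big).
\end{equation}
Since $v$ is Lipschitz on the tube, $|\dot q-\dot q^B|\le C|q-q^B|+|w|$. Integrating \eqref{eq:w} and using Gr\"onwall's inequality, we find
\begin{equation}\label{eq:traj}
|q(t)-q^B(t)|+\int_0^t|w|\,ds\le C\Big(\eta+\int_0^tS\,ds\Big).
\end{equation}

When $\sigma'\equiv b$, the same bounds give
\begin{equation}\label{eq:F}
|f-\eps F|\le C\eps(S+\eta),\qquad F(t):=\frac{ib}{2}\,\frac{\psi^B}{|\psi^B|^2}(q(t),t).
\end{equation}
Both $F$ and $\dot F$ are bounded.

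\paragraph*{Field equation.}
From \eqref{eq:self} and $|f|\le C\eps$, we have
\begin{equation}\label{eq:weak}
\|\psi_{\rm s}\|_{-\ell}+\eps^2\|\partial_t\psi_{\rm s}\|_{-\ell}\le C\eps .
\end{equation}
For $x\in Z$, the function $\chi_r(x-\cdot)$ and its gradient have $\cH^\ell$ norm at most $Cr^{-L}$. Pairing them with \eqref{eq:weak} gives
\begin{equation}\label{eq:crude}
S+\|\ovl\psi_{\rm s}\|_{C^1(Z)}\le C\eps r^{-L},
\end{equation}
for either sign of $\Lambda$.

If $\Lambda>0$ and $\cE$ is small, then \eqref{eq:crude} and \eqref{eq:traj} give $S\le s_0/2$ and $|q-q^B|\le\rho/2$. The solution is thus controlled on all of $[0,T]$. Part (a) now follows from \eqref{eq:in}, \eqref{eq:w}, \eqref{eq:traj}, \eqref{eq:weak} and \eqref{eq:crude}, together with $\psi_{\rm in}-\psi^B=O(\eps^2)$.

If $\Lambda<0$, then \eqref{eq:crude} shows that control can be lost only by leaving the tube. Until then, \eqref{eq:Phi} gives $\Phi(t,0)\ge C^{-1}e^{|\mu|t}$, and
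\[p(t)=\Phi(t,0)\Big(p_0-\int_0^t\Phi(s,0)^{-1}\kappa\dot\theta\,W\,ds\Big).\]
The integral is bounded by a constant $P_0/2>0$ that is independent of $p_0$. For $|p_0|\ge P_0$, the component of $p$ along $p_0$ is therefore at least $|p|/3$, and $|p|\ge C^{-1}e^{|\mu|t}$. After a time $C\eps^2\log c$ we have $|p|\ge c$, and the component of $u$ along $p_0$ exceeds $c/5$. Since $\dot q^B$ is bounded, this proves (b).

For (c), note the spectral bounds $|h-H|\le\eps^2H^2/2$ and $|1-\nu^{-1}|\le\eps^2H$. When \eqref{eq:g} is paired with $\psi^B$, they let us replace $h$ by $H$ and $\nu$ by $1$, with error $O(\eps^2)$. Hence
\[\langle\psi^B(t),\psi_{\rm s}(t)\rangle=\frac i2\int_0^t\Big[\psi^B(q(s),s)^\dagger-e^{2ic^2(t-s)}\psi^B(q(s),2t-s)^\dagger\Big]f(s)\,ds+O(\eps^3).\]
Replacing $f$ by $\eps F$ costs $O(\eps\cE)$. The first term then equals $-bt\eps/4$, and one integration by parts shows that the second is $O(\eps^3)$. The difference $\psi_{\rm in}-\psi^B$ contributes $O(\eps^2)$. This completes the proof of Theorem~\ref{thm:general}.\qed

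\paragraph*{Note on the choice of $\sigma$.}
The conjecture in~\cite{Darrow} concerns the coupling equal to $\theta-2\pi$ on $(0,\pi]$ and to $\theta+2\pi$ on $(\pi,2\pi]$. It asserts that the field converges to the Schr\"odinger wavefunction, with the particle vibrating about a Bohmian path. For this coupling,
\[\Lambda=\log2-\log\tfrac43=\log\tfrac32>0 .\]
Under our jump convention and at finite resolution, Theorem~\ref{thm:general} thus proves the conjectured convergence of both field and path. The vibration does not survive the limit, since homogeneous solutions of \eqref{eq:relax} shrink by a factor $2/3$ in each cycle.

The condition $\Lambda>0$ cannot be weakened to $\Lambda\ge0$. A constant $\sigma$ has $\Lambda=0$ and gives straight-line motion.

\paragraph*{Note on Born statistics.}
Let $\Lambda>0$, let $q_0$ have probability density $|\psi_0|^2$, and let $p_0$ and $\theta_0$ be any measurable functions of $q_0$. Suppose that $q^B$ exists on $[0,T]$ almost surely. Then $q^B(t)$ has density $|\psi^B(t)|^2$; see~\cite{TeufelTumulka}, which also gives sufficient conditions for almost-sure existence. By part (a), $q\to q^B$ uniformly for almost every $q_0$ as $\cE\to0$. The law of $q(t)$ therefore converges weakly to $|\psi^B(t)|^2dx$.

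\paragraph*{Note on dressed initial data.}
In~\cite{Darrow}, the initial field already contains the wavepacket. Adding $(\eps\zeta_0,\eps\zeta_1)$ to the data, with $\zeta_0$ bounded in $\cH^{2-\ell}$ and $\zeta_1$ bounded in $\cH^{-\ell}$, adds $\eps(\eps^2g'-2ig)\zeta_0+\eps^3g\zeta_1$ to $\psi_{\rm s}$. This term obeys \eqref{eq:weak}. Hence $S(0)$ is small, and parts (a) and (b) are unchanged. For $d=3$, this covers the Coulomb wavepacket with a smooth cutoff in $\Omega$.

\section{Compton-Scale Resolution and the First Correction}\label{sec:sharp}
The bound \eqref{eq:crude} ignores dispersion, and it needs $r$ to be much larger than $\eps$. In free space we can reach the scale at which the instability appears. Throughout this section, we work in free space with $\sigma'\equiv b$ and $\Lambda>0$. Both couplings of~\cite{Darrow} are of this kind.

\begin{theorem}\label{thm:compton}
There are constants $K$, $r_0$ and $C$ such that, for $K\eps\le r\le r_0$, the system has a unique solution on $[0,T]$, and
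\[\sup_{t\le T}|q-q^B|+\int_0^T|u-\dot q^B|\,dt\le C(\eps+r^J),\qquad\sup_{t\le T}\|\psi-\psi^B\|_{-2}\le C\eps .\]
In particular, all of these errors are $O(1/c)$ for $K/c\le r\le c^{-1/2}$ and $c$ large.
\end{theorem}

To state the first correction, write $\Psi^B(t)=\psi^B(q^B(t),t)$ and $y^B=q^B(t)-q^B(t-\tau)$. Define
\[B_t(\tau)=\Big(\frac{\nabla\psi^B(q^B(t),t)}{\Psi^B(t)}-\frac{iy^B}{\tau}\Big)\frac{e^{i|y^B|^2/2\tau}}{\Psi^B(t)\,\Psi^B(t-\tau)^*}.\]
This function is smooth for $0\le\tau\le t$, and $B_t(0)=|\psi^B|^{-3}\nabla|\psi^B|$ at $(q^B(t),t)$. Set
\begin{equation}\label{eq:drift}
e_1(t)=\frac{b}{4(2\pi)^{3/2}}\op{Im}\left[e^{-3\pi i/4}\left(\int_0^t\frac{B_t(\tau)-B_t(0)}{\tau^{3/2}}\,d\tau-\frac{2B_t(0)}{\sqrt t}\right)\right].
\end{equation}

\begin{theorem}\label{thm:correction}
Suppose $\eps/r\to0$ and $r^J/\eps\to0$, as happens for $r=\eps^{2/3}$. Then, uniformly on $[0,T]$,
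\[q=q^B+c^{-1}q_1+o(c^{-1}),\qquad\text{where}\quad\dot q_1=(q_1\cdot\nabla)v(q^B,t)+e_1,\quad q_1(0)=0 .\]
For small $t$,
\begin{equation}\label{eq:sqrt}
q_1(t)=\frac{b}{4\pi^{3/2}}\,\frac{\nabla|\psi_0|}{|\psi_0|^3}(q_0)\,\sqrt t+O(t^{3/2}).
\end{equation}
The rate $1/c$ in Theorem~\ref{thm:compton} is therefore optimal whenever $\nabla|\psi_0|(q_0)\neq0$.
\end{theorem}

Dispersion alone will give $S\le C\eps/r$, which is small at $r=K\eps$ but does not tend to zero. We gain the missing factor of $r$ from three cancellations in the memory kernel.

\paragraph*{The memory kernel.}
Define $k_0$ and $k_1$ by
\[k_0(\tau,|x|^2)=\ovl{g(\tau)\delta_0}(x),\qquad k_1=\eps^2\partial_\tau k_0 .\]
At wavenumber $\xi$ we have $\nu=(1+\eps^2\xi^2)^{1/2}$. Equation \eqref{eq:g} splits each kernel as $k_a=k_a^++e^{2ic^2\tau}k_a^-$, where
\begin{equation}\label{eq:k}
k_a^\pm(\tau,z)=\frac1{2\pi^2}\int_0^\infty e^{\mp i\tau h}\,\beta_a^\pm\,\hat\chi(r\xi)\,\mathsf s(\xi^2z)\,\xi^2\,d\xi .
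\end{equation}
Here $\mathsf s(y^2)=\sin y/y$, $\beta_0^\pm=\pm i/2\nu$ and $\beta_1^\pm=(\nu\mp1)/2\nu$.

\begin{lemma*}
Let $\eps\le r$ and $M>0$. For $\tau>0$, $0\le z\le M\tau$ and $j=0,1,2$,
\begin{equation}\label{eq:disp}
|\partial_z^jk_a^\pm(\tau,z)|\le C_M\,(r^2+\tau)^{-3/2-j}.
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
\int_0^\infty k_0(\tau,0)\,d\tau=\int_0^\infty k_1(\tau,0)\,d\tau=\int_0^\infty\tau\,\partial_zk_0(\tau,0)\,d\tau=0 .
\end{equation}
\end{lemma*}

\begin{proof}
Differentiating \eqref{eq:k} replaces $\mathsf s$ by $\xi^{2j}\mathsf s^{(j)}$. Poisson's integral,
\[\mathsf s^{(j)}(y^2)=c_j\int_{-1}^1(1-x^2)^je^{iyx}\,dx,\]
shows that $\mathsf s^{(j)}(y^2)$ and all its $y$-derivatives are bounded. Taking absolute values in \eqref{eq:k} then gives the bound $Cr^{-3-2j}$, which suffices for $\tau\le r^2$.

For $\tau\ge r^2$, split the integral with a smooth cutoff between $\xi=\tau^{-1/2}$ and $\xi=2\tau^{-1/2}$. The lower part is $O(\tau^{-3/2-j})$. In the upper part, we use $dh/d\xi=\xi/\nu$ to integrate by parts eight times. Each step multiplies the amplitude by $\nu/\tau\xi$ and then differentiates it.

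A derivative costs at most a factor $C_M\sqrt\tau$, wherever it falls. It costs $C\sqrt\tau$ on the cutoff, $C/\xi$ on $\nu$, $\beta_a^\pm$ or a power of $\xi$, $r$ on $\hat\chi(r\xi)$, and $C\sqrt z$ on $\mathsf s^{(j)}(\xi^2z)$. The factors $\nu\le1+r\xi$ are absorbed by the rapid decay of $\hat\chi$ and its derivatives. The upper part is therefore at most
\[C_M\int_{\tau^{-1/2}}^\infty\xi^{2+2j}(\sqrt\tau\,\xi)^{-8}\,d\xi\le C_M\tau^{-3/2-j}.\]
This proves \eqref{eq:disp}, and it shows that the integrals in \eqref{eq:moments} converge absolutely.

The middle integral vanishes because $k_0(\tau,0)$ vanishes at $\tau=0$ and as $\tau\to\infty$. For the other two, insert a factor $e^{-\lambda\tau}$ with $\lambda>0$. With $Q=\xi^2+\eps^2\lambda^2-2i\lambda$, we have
\[\int_0^\infty e^{-\lambda\tau}g\,d\tau=\frac1Q,\qquad\int_0^\infty\tau e^{-\lambda\tau}g\,d\tau=\frac{2\eps^2\lambda-2i}{Q^2}.\]
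These are integrated against constant multiples of $\hat\chi(r\xi)\xi^2$ and $\hat\chi(r\xi)\xi^4$, respectively. Since $|Q|\ge\xi^2$, dominated convergence applies as $\lambda\to0$. Both limits are multiples of
\[\frac1{2\pi^2}\int_0^\infty\hat\chi(r\xi)\,d\xi=\int\frac{\chi_r(x)}{4\pi|x|}\,dx,\]
which is zero by \eqref{eq:coulomb}.
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:compton}.}
The existence argument and the estimates \eqref{eq:in}--\eqref{eq:weak} require only that the solution be controlled and $\eta$ be small, so they apply here. In particular, $|u|$ and $|v_t|$ are bounded by a constant $P$ that does not depend on $K\ge1$.

Let $\cK(\tau,x)$ denote any of $k_0(\tau,|x|^2)$, $k_1(\tau,|x|^2)$ and $2x\,\partial_zk_0(\tau,|x|^2)$. The quantities $\ovl\psi_{\rm s}$, $\eps^2\partial_t\ovl\psi_{\rm s}$ and $\nabla\ovl\psi_{\rm s}$ at the particle are the corresponding integrals
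\[Y(t)=\int_0^t\cK(\tau,y)\,f(t-\tau)\,d\tau,\qquad y=q(t)-q(t-\tau).\]
Put $D(\tau)=(r^2+\tau)^{-3/2}$, so that $\int_0^\infty D=2/r$. For $|x|\le P\tau$ and $\tau\le T$, the lemma applies with $M=P^2T$ and gives
\begin{equation}\label{eq:Kbounds}
|\cK(\tau,x)|\le CD(\tau),\qquad|\nabla_x\cK(\tau,x)|\le CD(\tau)/\tau .
\end{equation}
Since $|f|\le C\eps$, the first of these bounds yields
\begin{equation}\label{eq:sup}
S\le C\eps/r\le C/K .
\end{equation}

We now estimate $S$ in $L^1$. Let $\tilde y=\int_{t-\tau}^tv_s\,ds$, so that $|y-\tilde y|\le\int_{t-\tau}^t|w|\,ds$. Define
\[I(t)=\int_0^t\cK(\tau,\tilde y)\,F(t-\tau)\,d\tau .\]
By \eqref{eq:F} and \eqref{eq:Kbounds},
\[|Y(t)-\eps I(t)|\le C\eps\int_0^tD(\tau)\Big(S(t-\tau)+\eta+\frac1\tau\int_{t-\tau}^t|w|\,ds\Big)d\tau .\]
We integrate over the controlled interval, exchange the order of integration, and bound $\|w\|_{L^1}$ by \eqref{eq:traj}. This gives
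\begin{equation}\label{eq:remainder}
\|Y-\eps I\|_{L^1}\le C\,\frac{\eps}{r}\big(\|S\|_{L^1}+\eta\big).
\end{equation}

To bound $I$, let $\cK_*(\tau)$ be $k_0(\tau,0)$, $k_1(\tau,0)$ or $2\tau v_t\,\partial_zk_0(\tau,0)$, in the same order as before. By the lemma, $|\cK_*|\le CD$ and $\int_0^\infty\cK_*\,d\tau=0$. Hence
\begin{equation}\label{eq:finitepart}
I(t)=\int_0^t\Big[\cK(\tau,\tilde y)F(t-\tau)-\cK_*(\tau)F(t)\Big]d\tau-F(t)\int_t^\infty\cK_*(\tau)\,d\tau .
\end{equation}
We have $|\tilde y|\le P\tau$, $|\tilde y-\tau v_t|\le C\tau^2$ and $|F(t-\tau)-F(t)|\le C\tau$. With \eqref{eq:disp}, these show that the bracket is at most $C\tau D(\tau)\le C\tau^{-1/2}$. The last integrand is at most $C\tau^{-3/2}$. Thus $|I(t)|\le Ct^{-1/2}$, which is integrable on $[0,T]$.

Summing over the three kernels, we obtain
\[\|S\|_{L^1}\le C\eps+\frac CK\big(\|S\|_{L^1}+\eta\big).\]
For $K$ large, this gives $\|S\|_{L^1}\le C(\eps+r^J)$, and \eqref{eq:sup} gives $S\le s_0/2$. For $r_0$ small, \eqref{eq:traj} then gives $|q-q^B|\le\rho/2$. The solution is therefore controlled on $[0,T]$, and the theorem follows from \eqref{eq:traj}, \eqref{eq:weak} and $\psi_{\rm in}-\psi^B=O(\eps^2)$.\qed

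\paragraph*{Proof of Theorem~\ref{thm:correction}.}
Now $r\to0$, $\eta=o(\eps)$ and $\|S\|_{L^1}=O(\eps)$. By \eqref{eq:remainder}, $Y/\eps-I\to0$ in $L^1$, so we need the limit of $I$.

Fix $\tau>0$. The Fourier multipliers in \eqref{eq:k} converge pointwise and boundedly, so the kernels $k_a^\pm(\tau,|x|^2)$ converge as distributions in $x$. By \eqref{eq:disp} and the Arzel\`a--Ascoli theorem, $k_a^\pm$ and $\partial_zk_a^\pm$ converge locally uniformly in $z\ge0$. Since $\nu\to1$ and $h\to\xi^2/2$, we have $k_1^+\to0$ and
\[k_0^+(\tau,z)\to\mathcal G(\tau,z):=\frac i2(2\pi i\tau)^{-3/2}e^{iz/2\tau},\]
which is $i/2$ times the free Schr\"odinger kernel. By Theorem~\ref{thm:compton}, we also have $\tilde y\to y^B$, $v_t\to\dot q^B(t)$ and $F\to ib/(2\Psi^{B*})$.

Insert $k_a=k_a^++e^{2ic^2\tau}k_a^-$ into \eqref{eq:finitepart}. The majorants $C\tau^{-1/2}$ and $C\tau^{-3/2}$ hold for each sign separately, because they use only \eqref{eq:disp}. The amplitudes that multiply $e^{2ic^2\tau}$ thus converge in $L^1(d\tau)$, and their contribution vanishes by the Riemann--Lebesgue lemma. The remaining terms converge by dominated convergence. Since $|I|\le Ct^{-1/2}$, the convergence also holds in $L^1(0,T)$.

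In that space, and at the particle, we conclude that $\eps\,\partial_t\ovl\psi_{\rm s}\to0$ and
\begin{equation}\label{eq:limits}
\frac1\eps\big(\ovl\psi_{\rm s},\nabla\ovl\psi_{\rm s}\big)\to\op{f.p.}\int_0^t\Big(1,\frac{iy^B}{\tau}\Big)\,\mathcal G(\tau,|y^B|^2)\,\frac{ib}{2\Psi^B(t-\tau)^*}\,d\tau .
\end{equation}
Here $\op{f.p.}\int_0^t\varphi(\tau)\tau^{-3/2}d\tau$ means $\int_0^t(\varphi(\tau)-\varphi(0))\tau^{-3/2}d\tau-2\varphi(0)t^{-1/2}$.

Next, we expand $W=G/\gamma\omega$ to first order in the self-field:
\[e=\op{Im}\Big(\frac{\nabla\ovl\psi_{\rm s}}{\psi^B}-\frac{\ovl\psi_{\rm s}\nabla\psi^B}{(\psi^B)^2}\Big)+O\big(\eps^2|\partial_t\ovl\psi_{\rm s}|+S^2+\eta\big).\]
The remainder is $o(\eps)$ in $L^1$, since \eqref{eq:sup} gives $\|S^2\|_{L^1}\le C\eps^2/r$. Substituting \eqref{eq:limits} gives $e/\eps\to e_1$ in $L^1$.

By \eqref{eq:decay}, the operators $\mathcal F$ are uniformly bounded on $L^1$. For $\varphi\in C^1$, integration by parts gives
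\[(\mathcal F\varphi)(t)-\varphi(t)=-\Phi(t,0)\varphi(0)-\int_0^t\Phi(t,s)\dot\varphi(s)\,ds,\]
which is $O(\eps^2)$ in $L^1$. Hence $\mathcal F$ converges strongly to the identity. The other two terms in \eqref{eq:voc} are also $O(\eps^2)$ in $L^1$, so $w/\eps\to e_1$ in $L^1$.

Finally, $\tilde q=(q-q^B)/\eps$ is bounded and satisfies
\[\dot{\tilde q}=(\tilde q\cdot\nabla)v(q^B,t)+w/\eps+O(\eps),\qquad\tilde q(0)=0 .\]
Gr\"onwall's inequality gives $\tilde q\to q_1$ uniformly. Since $B_t(0)$ is real, \eqref{eq:drift} gives $e_1(t)=bB_0(0)/(8\pi^{3/2}\sqrt t)+O(\sqrt t)$, and integrating yields \eqref{eq:sqrt}. The optimality statement follows, because $\Lambda>0$ forces $b\ne0$.\qed

\section{Discussion}
The proposal of~\cite{Darrow} was that Bohm's one-way guidance can emerge from a system in which the particle is a source for its wave. We have proved that it does, provided the particle reads the field at a finite resolution. Away from $\Lambda=0$, the sign of a single number decides which couplings work. The same mechanism also recovers entangled, interacting particles with spin. In that case the field lives on configuration space, so the model is nonlocal in physical space, as Bell's theorem requires~\cite{Bell}.

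The two-way coupling leaves a trace at order $1/c$, one order before the usual relativistic corrections. The overlap of the field with the Schr\"odinger wavefunction drifts at the rate $-b/4c$, whatever the domain or potential. In free space, the particle also acquires the memory drift \eqref{eq:drift}. Neither effect depends on the sampling kernel, and each depends on $\sigma$ only through its slope. The $\sqrt t$ onset in \eqref{eq:sqrt} belongs to smooth initial fields, for which the particle must first build its wavepacket.

Our results have several limits. The sampling \eqref{eq:bar} is done in a fixed frame and is not derived from an action, and we prove nothing about the nonlinear evolution at $r=0$. We reach the Compton scale only in free space, and our constants depend on $T$. We also leave open the borderline case $\Lambda=0$. It contains every continuous coupling, because $\Lambda$ is the sum of the jumps of $\log|\sigma|$ over one period. Whether radiation alone can supply the damping for such a coupling is a natural next question.

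\begin{thebibliography}{99}
\bibitem{deBroglie} de Broglie, L.: Une tentative d'interpr\'etation causale et non lin\'eaire de la m\'ecanique ondulatoire. Gauthier-Villars, Paris (1956)
\bibitem{Bohm} Bohm, D.: A suggested interpretation of the quantum theory in terms of ``hidden'' variables, I and II. Phys. Rev. \textbf{85}, 166--193 (1952)
\bibitem{CouderFort} Couder, Y., Fort, E.: Single-particle diffraction and interference at a macroscopic scale. Phys. Rev. Lett. \textbf{97}, 154101 (2006)
\bibitem{BushOza} Bush, J.W.M., Oza, A.U.: Hydrodynamic quantum analogs. Rep. Prog. Phys. \textbf{84}, 017001 (2021)
\bibitem{DarrowBush} Darrow, D., Bush, J.W.M.: Revisiting de Broglie's double-solution pilot-wave theory with a Lorentz-covariant Lagrangian framework. Symmetry \textbf{16}, 149 (2024)
\bibitem{Darrow} Darrow, D.: Convergence to Bohmian mechanics in a de Broglie-like pilot-wave system. Found. Phys. \textbf{55} (2025). We refer to the text of arXiv:2408.05396
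\bibitem{Sutherland} Sutherland, R.I.: Lagrangian description for particle interpretations of quantum mechanics: single-particle case. arXiv:1411.3762 (2014)
\bibitem{Holland} Holland, P.: Uniting the wave and the particle in quantum mechanics. Quantum Stud. Math. Found. \textbf{7}, 155--178 (2020)
\bibitem{JametDrezet} Jamet, P., Drezet, A.: A time (anti)symmetric approach to the double solution theory. arXiv:2410.22838 (2024)
\bibitem{Mikki} Mikki, S.: de Broglie--Bohm dynamics with Schr\"odinger source fields: a framework for subquantum theory. arXiv:2608.13894 (2026)
\bibitem{GoldsteinStruyve} Goldstein, S., Struyve, W.: On quantum potential dynamics. arXiv:1312.1990 (2013)
\bibitem{Spohn} Spohn, H.: Dynamics of Charged Particles and Their Radiation Field. Cambridge University Press, Cambridge (2004)
\bibitem{Tikhonov} Tikhonov, A.N.: Systems of differential equations containing small parameters in the derivatives. Mat. Sbornik \textbf{31}, 575--586 (1952)
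\bibitem{DFT} Dell'Antonio, G., Figari, R., Teta, A.: The Schr\"odinger equation with moving point interactions in three dimensions. CMS Conf. Proc. \textbf{28}, 99--113 (2000)
\bibitem{CFNT} Cacciapuoti, C., Finco, D., Noja, D., Teta, A.: The point-like limit for a NLS equation with concentrated nonlinearity in dimension three. arXiv:1511.06731 (2015)
\bibitem{Kopylova} Kopylova, E.: On global well-posedness for Klein--Gordon equation with concentrated nonlinearity. arXiv:1607.00377 (2016)
\bibitem{TeufelTumulka} Teufel, S., Tumulka, R.: Simple proof for global existence of Bohmian trajectories. Commun. Math. Phys. \textbf{258}, 349--365 (2005)
\bibitem{Bell} Bell, J.S.: On the Einstein Podolsky Rosen paradox. Physics \textbf{1}, 195--200 (1964)
\end{thebibliography}

\end{document}
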